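# Harmonic Functions on Graphs of Young-Fibonacci Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-negative harmonic functions, both finite and semifinite, on every graded graph which grows from a finite weighted graph by the reflection rule of the Young-Fibonacci lattice. The weight attached at each level is arbitrary. The Martin boundary takes one of three forms. Its points are extreme, except for a countable family which appears under an explicit parity condition. The semifinite classification is new for the Young-Fibonacci lattice itself. We also construct, for every $r\ge9$, an $r$-differential poset whose Martin boundary is not invariant under the contraction flow of Goodman and Kerov.

**Contents**

§1. Introduction
§2. Graphs of Young-Fibonacci type
§3. Harmonic functions and the main results
§4. A product formula for the Martin kernel
§5. The Martin boundary and regularity conditions
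§6. Extreme points
§7. Semifinite harmonic functions
§8. Contraction on a general differential poset
§9. Concluding remarks
Appendix
References

## §1. Introduction

The Young-Fibonacci lattice $\mathbb{YF}$ of Stanley [St1] and Fomin [F] is built level by level. One reflects the last layer of edges and attaches one new edge to each top vertex. Goodman and Kerov [GK] showed that its Martin boundary consists of the Plancherel function and a family $\varphi_{\beta,w}$, where $0<\beta\le1$ and $w$ is a summable infinite word. They conjectured that all these functions are extreme. This was proved by Gnedin and Kerov [GnK] for the Plancherel function, and by Bochkov and Evtushevsky [BE] for the others. Evtushevsky [E] extended the description and the extremality to the lattices $Z(r)$, in which $r$ edges are attached to each vertex.

The present paper removes two restrictions from these results.

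First, we allow harmonic functions to take the value $+\infty$. Such *semifinite* functions describe the unbounded traces of the Okada algebra [Ok]. For Young's lattice they were classified by Vershik and Kerov and by Wassermann; see [KV], [W], [Sa]. We find all indecomposable semifinite functions and extend the integral representation of [GK] to the semifinite case.

Second, we start the reflection procedure from an arbitrary finite weighted graph, and we replace the constant $r$ by an arbitrary sequence of positive real numbers $r_n$. The continuous parameter $\beta$ then survives in only one of three cases. In the other two it becomes discrete or disappears. We also determine exactly when the boundary contains non-extreme points. This can happen even when all edge weights equal $1$.

The graphs are defined in Section 2, and the results are stated at the end of Section 3. Our main tool is an operator form of the product formula of [GK], which does not need the Okada ring (Section 4). It gives the Martin boundary in Section 5. Extremality is settled in Section 6 by an exact formula for the level at which a descending path loses a given suffix. Section 7 treats semifinite functions. The proofs do not use the results of [GK], [GnK], [BE] or [E].

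The parameter $\beta$ comes from a flow which is defined on every differential poset. Goodman and Kerov asked whether this flow always preserves the Martin boundary. In Section 8 we give a negative answer for $r$-differential posets with $r\ge9$. We do not settle the question for $1\le r\le8$.

## §2. Graphs of Young-Fibonacci type

In this Section we define our graphs, label their vertices by words, and introduce the operator which governs their path counts.

### Basic definitions

A *branching diagram* $\Gamma=\bigcup_{n\ge0}\Gamma_n$ has finite levels, with $\Gamma_0=\{\varnothing\}$. Its edges $u\nearrow v$ join consecutive levels and carry weights $\varkappa(u,v)>0$. Each vertex has a successor, and each vertex other than $\varnothing$ has a predecessor. We write $|v|$ for the rank of $v$. The weight of a path is the product of its edge weights, and $d(u,v)$ is the total weight of the paths from $u$ to $v$. Put $d(v)=d(\varnothing,v)$.

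Let $V_n$ be the Euclidean space with orthonormal basis $\Gamma_n$. Define $Uu=\sum_v\varkappa(u,v)v$, and let $D$ be the adjoint of $U$.

**Definition.** Let $N\ge1$, and let $r_n>0$ for $n\ge N$. We say that $\Gamma$ is *of Young-Fibonacci type* if the bipartite graph on $\Gamma_{N-1}\cup\Gamma_N$ is connected and, for each $n\ge N$, the level $\Gamma_{n+1}$ consists of:

(i) one vertex $2u$ for each $u\in\Gamma_{n-1}$, with $D(2u)=Uu$;

(ii) finitely many vertices $1_av$ for each $v\in\Gamma_n$, each having $v$ as its only predecessor, with $\sum_a\varkappa(v,1_av)^2=r_n$.

Nothing else is required of the first $N$ levels. If connectedness fails, the part of the graph from level $N-1$ on falls into components which can be treated separately.

**Examples.** With $N=1$, unit weights and $|\Gamma_1|=r_n=r$ we obtain $Z(r)$; in particular $Z(1)=\mathbb{YF}$. Variable integers $r_n$ give Fibonacci posets which are sequentially differential, cf. [St2], [F]. Wagner's completions of partial differential posets [St1, §6] are also included.

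Until Section 8, $\Gamma$ is of Young-Fibonacci type unless stated otherwise. Extending $u\mapsto2u$ linearly, we have, for $|v|\ge N$,
$$
D(2v)=Uv=\sum_a\varkappa(v,1_av)\,1_av+2(Dv). \tag{2.1}
$$
Iteration gives
$$
D(2^lv)=2^l(Dv)+\sum_{i+j=l-1}\sum_a\varkappa(2^jv,1_a2^jv)\;2^i1_a2^jv. \tag{2.2}
$$

### Words

Each vertex of rank at least $N-1$ is obtained in a unique way from a vertex of $\Gamma_{N-1}\cup\Gamma_N$ by prefixing letters $2$ and $1_a$. The vertices met in this process, including the first and the last, are its *suffixes*. An infinite process of this kind is an *infinite word*. We write $x_n\to w$ if each suffix of $w$ is a suffix of $x_n$ for all large $n$. The finite words, taken as isolated points, and the infinite words together form a compact metrizable space.

If $2u$ is a suffix of a word $x$, we say that $x$ has a $2$ at *position* $|u|+1$. The set of these positions is denoted by $A(x)$.

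### The operator $J$

Let $R_N$ be the largest eigenvalue of $UD$ on $V_N$. Put
$$
R_{n+1}=R_n+r_n,\qquad R_\infty=\lim R_n,\qquad J=R_n-UD\ \text{ on }V_n\quad(n\ge N).
$$
For $\mathbb{YF}$ one has $R_n=n$.

**Lemma 2.1.** *For $n\ge N$, the matrix $UD$ on $V_n$ is irreducible with positive diagonal, and*
$$
DU=R_{n+1}-J\quad\text{on }V_n. \tag{2.3}
$$
*The eigenvalues of $J$ on $V_n$ lie in $[0,R_n]$, and its kernel is spanned by a positive vector. The maps $D$ and $U$ between $V_n$ and $V_{n+1}$ commute with $J$.*

*Proof.* Applying $D$ to (2.1) gives $DU=UD+r_n$, which is (2.3). If $UD$ is irreducible on $V_n$, then so is $DU$. The graph on $\Gamma_n\cup\Gamma_{n+1}$ is then connected, so $UD$ is irreducible on $V_{n+1}$.

The positive semidefinite operators $DU|_{V_n}$ and $UD|_{V_{n+1}}$ have the same non-zero eigenvalues. By induction, $R_n$ is the largest eigenvalue of $UD$ on $V_n$, and the Perron-Frobenius theorem applies. Finally, on $V_{n+1}$ we have $DJ=(R_{n+1}-DU)D=JD$. Taking adjoints gives $JU=UJ$. ∎

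Choose a positive vector $e_N\in V_N$ with $Je_N=0$, and put $e_{n+1}=Ue_n$. Then $Je_n=0$ for all $n\ge N$. We denote the coordinates of these vectors by $e(v)$. If $DU-UD$ is scalar on every level, as in the examples above, we may take $e(v)=d(v)$.

## §3. Harmonic functions and the main results

We recall two general facts about harmonic functions and then state our theorems.

### The Martin boundary

A function $\varphi$ on a branching diagram is *harmonic* if $\varphi(u)=\sum_v\varkappa(u,v)\varphi(v)$ for all $u$. A real harmonic function is thus a sequence $\varphi_n\in V_n$ with $D\varphi_{n+1}=\varphi_n$. It is determined by its terms with large $n$. By Lemma 2.1, any function of $J$ acts on the real harmonic functions on $\Gamma$.

Let $\mathcal H$ be the convex set of finite non-negative harmonic functions with $\langle\varphi_n,e_n\rangle=1$. This condition does not depend on $n\ge N$. We use the Martin kernel
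$$
K_x(v)=\frac{d(v,x)}{e(x)},\qquad |x|\ge N.
$$
The *Martin boundary* $E\subset\mathcal H$ is the set of pointwise limits of sequences $K_{x_n}$ with $|x_n|\to\infty$. The usual kernel is $K_x/K_x(\varnothing)$. The map $\varphi\mapsto\varphi/\varphi(\varnothing)$ is a homeomorphism of $E$ onto the usual Martin boundary, and it preserves extremality.

The *descending chain* moves from $x$ to a predecessor $v$ with probability
$$
p(x,v)=\varkappa(v,x)\,e(v)/e(x).
$$
Started at $x$, it visits a vertex $v$ of rank at least $N$ with probability $e(v)K_x(v)$. Each $\varphi\in\mathcal H$ defines a random path $(X_n)_{n\ge N}$ with these backward transitions and with $\Pr(X_n=v)=e(v)\varphi(v)$.

**Theorem A** (cf. [D], [KOO]). *For $\varphi\in\mathcal H$, the functions $K_{X_n}$ converge almost surely to an extreme point of $\mathcal H$. The law of the limit is the unique probability measure on the extreme points with barycenter $\varphi$. In particular, all extreme points lie in $E$.*

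This holds on every branching diagram with $d$ in place of $e$. Our version follows by replacing the levels below $N$ with one vertex, joined to each $v\in\Gamma_N$ by an edge of weight $e(v)$.

### Semifinite functions

For a harmonic function $\varphi:\Gamma\to[0,\infty]$, put $F(\varphi)=\{v:\varphi(v)<\infty\}$. The function is *semifinite* if $F(\varphi)\ne\Gamma$ and, for every $u$,
$$
\varphi(u)=\lim_{n\to\infty}\sum_{v\in F(\varphi)\cap\Gamma_n}d(u,v)\varphi(v). \tag{3.1}
$$
A non-zero finite or semifinite $\varphi$ is *indecomposable* if every finite or semifinite harmonic $\varphi'$ with $0\le\varphi'\le\varphi$ is a multiple of $\varphi$ on $F(\varphi)$. For $\varphi\in\mathcal H$ this means that $\varphi$ is extreme.

Let $\Gamma^v$ be the branching diagram formed by the vertices $y\ge v$.

**Theorem B** ([W]; see [Sa, §3]). *Restriction to $\Gamma^v$ is a bijection from the indecomposable finite or semifinite functions with $0<\varphi(v)<\infty$ onto the indecomposable finite harmonic functions on $\Gamma^v$. Its inverse is given by*
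$$
\varphi(u)=\lim_{n\to\infty}\sum_{y\ge v,\ |y|=n}d(u,y)\varphi(y). \tag{3.2}
$$

### The main results

For a finite or infinite word $x$, put
$$
\sigma(x)=\sum_{j\in A(x)}\frac1{R_j}.
$$
An infinite word $w$ is *summable* if $\sigma(w)<\infty$. We distinguish three cases, each with a semigroup $S$ and operators $T_t$, $t\in S$.

| Case | Condition | $S$ | $T_t$ |
|---|---|---|---|
| I | $R_\infty<\infty$ | $R_\infty^{-1}\mathbb Z_{\ge0}$ | $(1-J/R_\infty)^{tR_\infty}$ |
| II | $R_\infty=\infty$ and $\sum1/R_n=\infty$ | $[0,\infty)$ | $\exp(-tJ)$ |
| III | $\sum1/R_n<\infty$ | $\{0\}$ | $1$ |

For example, $r_n=q^n$ gives Case I, II or III according as $q<1$, $q=1$ or $q>1$.

**Definition.** The space $\Omega$ consists of the pairs $(t,w)$ with $t\in S$ and $w$ summable, together with one further point $P$ in Cases I and II. A sequence $(t_n,w_n)$ converges to $(t,w)$ if
$$
w_n\to w\quad\text{and}\quad t_n+\sigma(w_n)\to t+\sigma(w).
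$$
It converges to $P$ if $t_n+\sigma(w_n)\to\infty$.

In Section 4 we attach an explicit function $\varphi_\omega$ to each $\omega\in\Omega$.

**Theorem 3.1.** *For every graph of Young-Fibonacci type, $\omega\mapsto\varphi_\omega$ is a homeomorphism of $\Omega$ onto the Martin boundary.*

**Definition.** A point of $\Omega$ is *exceptional* if we are in Case III and the point is $(0,2^\infty u)$, where $m=|u|>N$ and
$$
\gamma_m=\prod_{i\ge0}\frac{R_{m+2i}}{R_{m+2i+1}}>0. \tag{3.3}
$$
We denote the set of non-exceptional points by $\Omega_{\min}$.

Condition (3.3) says that $\sum_i r_{m+2i}/R_{m+2i}<\infty$, so it depends only on the parity of $m$. It holds for at most one parity, since $\gamma_m\gamma_{m+1}=R_m/R_\infty=0$.

**Theorem 3.2.** *The function $\varphi_\omega$ is extreme if, and only if, $\omega$ is not exceptional. Hence each $\varphi\in\mathcal H$ is the integral of $\varphi_\omega$ against a unique probability measure on $\Omega_{\min}$.*

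**Example.** Take unit weights, with $r_n=1$ for even $n$ and $r_n=n$ for odd $n$. Then $R_n\sim n^2/4$. The non-extreme boundary points correspond exactly to the words $2^\infty u$ with $|u|$ even.

Let $W_0$ be the set of infinite words with finitely many $2$'s. A word $w\in W_0$ has a suffix $w_n$ of rank $n$ for all large $n$.

**Theorem 3.3.** (a) *In Case I there are no indecomposable semifinite harmonic functions. In Cases II and III they are exactly the positive multiples of*
$$
\psi_{l,w}(v)=\lim_{n\to\infty}\frac{d(v,2^lw_n)}{e(w_n)},\qquad l\ge1,\quad w\in W_0. \tag{3.4}
$$
*No two of the functions (3.4) are proportional.*

(b) *Let $\widehat\Omega$ be the set consisting of the functions $\varphi_\omega$, $\omega\in\Omega_{\min}$, and, in Cases II and III, the functions (3.4). Every semifinite harmonic function has a representation*
$$
\varphi(u)=\int_{\widehat\Omega}\psi(u)\,M(d\psi),\qquad u\in\Gamma, \tag{3.5}
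$$
*with $M$ carried by those $\psi$ which are finite and positive at some vertex of $F(\varphi)$. Such a measure $M$ is unique.*

On an $r$-differential poset, the contraction of [GK] is $C_\beta=\beta^{J/r}$; see the Appendix. If the poset is of Young-Fibonacci type, it falls under Case II, and Theorem 3.1 shows that $C_\beta$ preserves its Martin boundary. This does not extend to all differential posets.

**Theorem 3.4.** *For every $r\ge9$ there are an $r$-differential poset and a point $\varphi$ of its Martin boundary such that $C_\beta(\varphi)$ lies outside the Martin boundary for all $0<\beta<1$.*

## §4. A product formula for the Martin kernel

In this Section we compute the kernel and define the functions $\varphi_\omega$.

**Proposition 4.1.** *Let $u$ be a suffix of a vertex $x$, and let $N\le k\le|u|$. On the level $\Gamma_k$,*
$$
K_x=\prod_{j\in A(x),\ j>|u|}\Bigl(1-\frac J{R_j}\Bigr)K_u. \tag{4.1}
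$$

*Proof.* Let $|v|=n\ge N$. We have $D(1_av)=\varkappa(v,1_av)v$ and, by (2.3), $D^2(2v)=(R_{n+1}-J)v$. Taking scalar products with $e_n$ gives
$$
e(1_av)=\varkappa(v,1_av)\,e(v),\qquad e(2v)=R_{n+1}\,e(v). \tag{4.2}
$$
Hence $K_{1_av}=K_v$ and $K_{2v}=(1-J/R_{n+1})K_v$ on level $n$. Since $D$ commutes with $J$, the same identities hold on each level $k$ with $N\le k\le n$. Now add the letters of $x$ one at a time. ∎

For a summable word $w$, the product (4.1) converges as $x$ runs through the suffixes of $w$. The limit is a function $\varphi_w\in\mathcal H$, given by (4.1) with $x=w$. We define
$$
\varphi_{t,w}=T_t\varphi_w,\qquad \varphi_P(v)=\frac{e(v)}{\|e_n\|^2}\quad(|v|=n\ge N). \tag{4.3}
$$
By (2.3), $De_{n+1}=R_{n+1}e_n$ and $\|e_{n+1}\|^2=R_{n+1}\|e_n\|^2$, so $\varphi_P$ extends to a harmonic function. For $\mathbb{YF}$, the function $\varphi_P$ is the Plancherel function, and $\varphi_{t,w}$ is the function of [GK] with parameters $\beta=\exp(-t)$ and $w$.

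### Projection onto the kernel of $D$

For $m>N$, let $\Pi_m$ be the orthogonal projection of $V_m$ onto $\ker D=(UV_{m-1})^\perp$. Then $\Pi_mJ=R_m\Pi_m$. Put $c_m=(1-R_m/R_\infty)^{R_\infty}$ in Case I, and $c_m=\exp(-R_m)$ otherwise. The numbers $c_m$ lie in $(0,1)$ and strictly decrease.

**Lemma 4.2.** *If $w$ has a suffix $u$ of rank $m>N$, then*
$$
\Pi_m\varphi_{t,w}=c_m^{\,t}\prod_{j\in A(w),\ j>m}\Bigl(1-\frac{R_m}{R_j}\Bigr)\frac{\Pi_mu}{e(u)}\ne0. \tag{4.4}
$$
*Otherwise $\Pi_m\varphi_{t,w}=0$. Also $\Pi_m\varphi_P=0$.*

*Proof.* The equality in (4.4) follows from (4.1). The product is positive because $w$ is summable.

It remains to see that $u\notin UV_{m-1}$. By (2.1), for $\eta\in V_{m-1}$,
$$
\langle U\eta,1_av\rangle=\varkappa(v,1_av)\,\eta(v),\qquad \langle U\eta,2z\rangle=(D\eta)(z). \tag{4.5}
$$
Suppose that $U\eta=u$. If $u$ begins with $2$, then (4.5) gives $\eta=0$. If $u=1_av$, then $\eta$ is a non-zero multiple of $v$ with $D\eta=0$. Both conclusions are impossible.

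If $w$ has no suffix of rank $m$, it has a suffix $2z$ with $|z|=m-1$. On level $m$ the function $K_{2z}$ is a multiple of $Uz$, which is annihilated by $\Pi_m$. So is $e_m=Ue_{m-1}$. ∎

**Corollary 4.3.** *The functions $\varphi_\omega$, $\omega\in\Omega$, are pairwise distinct.*

*Proof.* By the Lemma, $\varphi_{t,w}\ne\varphi_P$. Suppose that $\varphi_{t,w}=\varphi_{t',w'}$ with $w\ne w'$. Above level $N$ the two words have suffixes of the same ranks, so from some point on their $2$'s occupy the same positions. Their suffixes $u,u'$ of equal large rank are distinct, and (4.4) gives $u-cu'=U\eta$ for some $c>0$ and $\eta\ne0$.

If $u$ and $u'$ begin with $2$, then (4.5) gives $\eta=0$. So both words have finitely many $2$'s, and we may take $u=1_a1_bz$ and $u'=1_{a'}1_{b'}z'$ with $z\ne z'$. By (4.5), $\eta$ is a combination of $1_bz$ and $1_{b'}z'$ with $D\eta=0$. Again $\eta=0$, a contradiction.

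Thus $w=w'$, and (4.4) gives $t=t'$. ∎

## §5. The Martin boundary and regularity conditions

We now find all limits of the kernel. As in [GK, §8], we separate the part of a word which stabilizes from the part which escapes to infinity.

**Proposition 5.1.** *Let $x_n$ be vertices converging to an infinite word $w$, and suppose that $\sigma(x_n)\to s\in[0,\infty]$.*

(i) *If $s=\infty$, then $K_{x_n}\to\varphi_P$.*

(ii) *If $s<\infty$, then $w$ is summable, $t=s-\sigma(w)$ belongs to $S$, and $K_{x_n}\to\varphi_{t,w}$.*

*Every point of $\Omega$ arises in this way.*

*Proof.* Fix $k\ge N$ and a suffix $u$ of $w$ with $|u|\ge k$. For large $n$, formula (4.1) applies to $x_n$. On an eigenspace of $J$ with eigenvalue $\lambda\in[0,R_k]$, the product lies between $0$ and $\exp(-\lambda(\sigma(x_n)-\sigma(u)))$. If $s=\infty$, it therefore tends to the orthogonal projection onto $e_k$. Since $\langle K_u,e_k\rangle=1$, this proves (i). Note that $s=\infty$ cannot occur in Case III.

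Let $s<\infty$, and let $u_n$ be the longest common suffix of $x_n$ and $w$. Then $\sigma(u_n)\to\sigma(w)\le s$ and $K_{u_n}\to\varphi_w$. Put $A_n=A(x_n)\setminus A(u_n)$. We have $\sum_{j\in A_n}1/R_j\to t$, and $R_j\to R_\infty$ uniformly over $j\in A_n$.

- In Case I, the size of $A_n$ is eventually constant, equal to $tR_\infty$.
- In Case II, $\prod_{j\in A_n}(1-\lambda/R_j)\to\exp(-t\lambda)$.
- In Case III, the sum is bounded by a tail of a convergent series, so $t=0$.

In each case $t\in S$ and $\prod_{j\in A_n}(1-J/R_j)\to T_t$ on $V_k$. This proves (ii).

To obtain a given $(t,w)$, take $x_n=2^{l_n}u_n$, where $u_n$ runs through the suffixes of $w$. Put $l_n=tR_\infty$ in Case I and $l_n=0$ in Case III. In Cases I and II the series $\sum_i1/R_{m+2i}$ diverges for each $m$, because $R_n$ is monotone. In Case II its terms tend to zero, so $l_n$ can be chosen with $\sigma(x_n)-\sigma(u_n)\to t$. The same divergence shows that $x_n=2^nu$ gives $P$ in Cases I and II. ∎

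*Proof of Theorem 3.1.* Let $Z$ be the compact set of limit points $(s,w)$ of the pairs $(\sigma(x),x)$ as $|x|\to\infty$. By Proposition 5.1, the map $x\mapsto K_x$ has a limit at every point of $Z$. A diagonal argument shows that the resulting map $Z\to E$ is continuous. It is onto, since every sequence of pairs has a convergent subsequence.

By the same Proposition, $\Omega$ is obtained from $Z$ by collapsing the closed set $\{s=\infty\}$, when it is non-empty, to the point $P$. Thus $\Omega$ is compact, and $\omega\mapsto\varphi_\omega$ is a continuous surjection onto $E$. It is injective by Corollary 4.3. ∎

Passing to subsequences and using Corollary 4.3, we obtain the regularity conditions.

**Corollary 5.2.** *Let $|x_n|\to\infty$. Then $K_{x_n}\to\varphi_P$ if, and only if, $\sigma(x_n)\to\infty$. Also $K_{x_n}\to\varphi_{t,w}$ if, and only if, $x_n\to w$ and $\sigma(x_n)\to t+\sigma(w)$.*

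## §6. Extreme points

In this Section we prove Theorem 3.2. The main step is to show that, for a non-exceptional point $(t,w)$, the random path of $\varphi_{t,w}$ recovers the word $w$.

### Losing a suffix

Fix a vertex $u$ of rank $m>N$, and let $\Gamma[u]$ be the set of vertices with suffix $u$. Each of them has the form $2^lu$ or $2^l1_av$ with $v\in\Gamma[u]$. By (2.2), only the vertices $2^lu$ have predecessors outside $\Gamma[u]$. For $\mathbb{YF}$ this observation is used in [BE].

Start the descending chain at $x\in\Gamma[u]$, and let $2^Lu$ be its last vertex before it first leaves $\Gamma[u]$. For $\theta\ge0$ put
$$
g_\theta(l)=\prod_{i=0}^{l-1}\Bigl(1+\frac\theta{R_{m+2i}}\Bigr),\qquad
h_\theta(x)=\prod_{j\in A(x),\ j>m}\Bigl(1+\frac\theta{R_j}\Bigr).
$$

**Lemma 6.1.** *For all $x\in\Gamma[u]$ and $\theta\ge0$, one has $\mathbb E_x\,g_\theta(L)=h_\theta(x)$.*

*Proof.* Let $f=e\,h_\theta$ on $\Gamma[u]$ and $f=0$ elsewhere. Put $b_\theta(x)=f(x)-\langle f,Dx\rangle$ for $x\in\Gamma[u]$. Then $b_\theta(u)=e(u)$, and $b_\theta(1_ax)=0$ by (4.2).

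Let $|x|=n$. For each predecessor $y$ of $x$ we have $f(2y)=(R_n+\theta)f(y)$, both sides being zero if $y\notin\Gamma[u]$. Hence (2.1) gives
$$
b_\theta(2x)=(R_{n+1}+\theta)f(x)-r_nf(x)-(R_n+\theta)\langle f,Dx\rangle=(R_n+\theta)\,b_\theta(x).
$$
So $b_\theta$ vanishes except at the vertices $2^lu$, where $b_\theta(2^lu)=g_\theta(l)\,b_0(2^lu)$.

The ratio $b_0(x)/e(x)$ is the probability of leaving $\Gamma[u]$ at the first step. Therefore the identity
$$
h_\theta(x)=\sum_{y\in\Gamma[u]}p(x,y)\,h_\theta(y)+\frac{b_\theta(x)}{e(x)}
$$
is the recursion which $\mathbb E_x\,g_\theta(L)$ satisfies by conditioning on the first step. Induction on $|x|$ finishes the proof. ∎

**Proposition 6.2.** *Let $(t,w)\in\Omega$ be non-exceptional, and let $u$ be a suffix of $w$ of rank $m>N$. For the random path of $\varphi_{t,w}$,*
$$
\lim_{k\to\infty}\Pr(X_k\notin\Gamma[u])=0.
$$

*Proof.* Choose $x_n\to w$ with $\sigma(x_n)\to t+\sigma(w)$. If the descending chain from $x_n$ is outside $\Gamma[u]$ at a level $k\ge m+2l$, then $L\ge l$. By Lemma 6.1 and Markov's inequality,
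$$
\Pr(X_k\notin\Gamma[u])\le\limsup_{n\to\infty}\frac{h_\theta(x_n)}{g_\theta(l)},\qquad k\ge m+2l.
$$
In Cases I and II take $\theta=1$. The numerator is at most $\exp\sigma(x_n)$, which is bounded, and $g_1(l)\to\infty$.

In Case III we have $h_\theta(x_n)\to h_\theta(w)$. It suffices to show that $h_\theta(w)/g_\theta(\infty)\to0$ as $\theta\to\infty$.

Suppose first that $w$ has a suffix $1_a2^qu$. For $i>q$, the $i$th letter $2$ to the left of $u$, if it exists, has position at least $m+2i$. Its factor in $h_\theta(w)$ is then at most $1+\theta/R_{m+2i}$. Hence
$$
\frac{h_\theta(w)}{g_\theta(\infty)}\le\frac{h_\theta(2^qu)}{g_\theta(q+1)}.
$$
The right side is a ratio of polynomials in $\theta$ of degrees $q$ and $q+1$, so it tends to zero.

Otherwise $w=2^\infty u$, and
$$
\frac{h_\theta(w)}{g_\theta(\infty)}=\prod_{i\ge0}\frac{1+\theta/R_{m+2i+1}}{1+\theta/R_{m+2i}}.
$$
Each factor is at most $1$ and tends to $R_{m+2i}/R_{m+2i+1}$. The upper limit of the product is therefore at most $\gamma_m$, which is zero by assumption. ∎

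### Proof of Theorem 3.2

Let $(t,w)$ be non-exceptional. By Theorems A and 3.1, along its random path $K_{X_n}\to\varphi_{\omega'}$ almost surely, where $\omega'\in\Omega$ is random and $\varphi_{t,w}=\mathbb E\,\varphi_{\omega'}$.

If $\omega'=(t',w')$, then $X_n\to w'$ by Corollary 5.2. Proposition 6.2 and Fatou's lemma show that almost surely such a word $w'$ has every suffix of $w$. Thus $\omega'=(t',w)$ almost surely, where we let $t'=\infty$ stand for $P$. By Lemma 4.2,
$$
c_m^{\,t}=\mathbb E\,c_m^{\,t'}
$$
whenever $w$ has a suffix of rank $m>N$. Take two such ranks $m<m'$, and write $c_{m'}=c_m^\alpha$ with $\alpha>1$. The variable $Y=c_m^{\,t'}$ satisfies $\mathbb EY^\alpha=(\mathbb EY)^\alpha$. By strict convexity it is constant. So $t'=t$ almost surely, and $\varphi_{t,w}$ is extreme.

Next consider $\varphi_P$ in Cases I and II. Let $f\in V_k$ satisfy $Jf=\lambda f$ with $\lambda>0$. By (2.3), along the random path of $\varphi_P$,
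$$
\mathbb E\,\langle K_{X_n},f\rangle^2=\frac{\|U^{n-k}f\|^2}{\|e_n\|^2}
=\frac{\|f\|^2}{\|e_k\|^2}\prod_{j=k+1}^n\Bigl(1-\frac\lambda{R_j}\Bigr)\longrightarrow0.
$$
So the almost sure limit of $K_{X_n}$ is $\varphi_P$, which is therefore extreme.

Finally, let $(0,2^\infty u)$ be exceptional, with $|u|=m>N$, and let $v\nearrow u$. By (2.2) and (4.2),
$$
p(2^lu,2^lv)=p(u,v)\prod_{i<l}\frac{R_{m+2i}}{R_{m+2i+1}}\ge\gamma_m\,p(u,v).
$$
Below the level of $x$ we have $K_x=\sum_yp(x,y)K_y$. Letting $l\to\infty$, we get
$$
\varphi_{2^\infty u}\ge\gamma_m\,p(u,v)\,\varphi_{2^\infty v}.
$$
The two words are different, because $|u|$ and $|v|$ have opposite parity. By Corollary 4.3 the two functions are different, so $\varphi_{2^\infty u}$ is not extreme. The integral representation now follows from Theorem A. ∎

## §7. Semifinite harmonic functions

We shall see that semifinite functions arise as leading terms of the kernel at vertices where its limit vanishes.

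### The functions $\psi_{l,w}$

Assume that $R_\infty=\infty$. Fix $w\in W_0$, and choose $m>N$ so that the suffix $w_m$ exists and contains all the $2$'s of $w$. On each level $k\ge m$ we then have $\varphi_w=w_k/e(w_k)$. Put
$$
a_l=(-J)^l\varphi_w,\qquad l\ge0.
$$
For a vertex $x$ with suffix $w_m$, let $\sigma_l(x)$ be the $l$th elementary symmetric function of the numbers $1/R_j$ with $j\in A(x)$, $j>m$. In particular $\sigma_1(x)=\sigma(x)-\sigma(w)$.

**Lemma 7.1.** *For each vertex $v$ there is a least integer $\ell(v)$ with $a_{\ell(v)}(v)\ne0$, and $a_{\ell(v)}(v)>0$. If $x_n\to w$ and $\sigma_1(x_n)\to0$, then*
$$
K_{x_n}(v)=\sigma_{\ell(v)}(x_n)\bigl(a_{\ell(v)}(v)+o(1)\bigr). \tag{7.1}
$$
*If moreover $\sigma_l(x_n)>0$ for large $n$, then*
$$
\lim_{n\to\infty}\frac{K_{x_n}(v)}{\sigma_l(x_n)}=
\begin{cases}\infty,&\ell(v)<l,\\ a_l(v),&\ell(v)=l,\\ 0,&\ell(v)>l.\end{cases} \tag{7.2}
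$$

*Proof.* Let $k=\max(m,|v|)$. On $V_k$ the matrix $-J$ has non-negative off-diagonal entries, and the positive ones define a connected graph. For $y\in\Gamma_k$, the number $a_l(y)$ vanishes when $l$ is less than the distance from $w_k$ to $y$ in this graph. It is positive when $l$ equals that distance. The first assertion follows, because $a_l(v)=\sum_{y\in\Gamma_k}d(v,y)a_l(y)$.

For large $n$, expanding (4.1) with $u=w_k$ gives
$$
K_{x_n}(v)=\sum_{l\ge0}\sigma_l(x_n)\,a_l(v).
$$
Here $|a_l(v)|\le\mathrm{const}\cdot R_k^{\,l}$ and $\sigma_{l+1}\le\sigma_1\sigma_l$. These bounds give (7.1) and (7.2). ∎

**Proposition 7.2.** *The limit (3.4) exists and equals the right side of (7.2). The functions $\psi_{l,w}$ are semifinite, indecomposable and pairwise non-proportional.*

*Proof.* Put $y_n=2^lw_n$ for $n\ge m$. Then $\sigma_1(y_n)\to0$, and $e(y_n)=e(w_n)/\sigma_l(y_n)$ by (4.2). So the first assertion is (7.2). The function $\psi=\psi_{l,w}$ is harmonic, since the harmonicity relations involve finite sums and pass to the limit. Also $\psi(\varnothing)=\infty$, because $\ell(\varnothing)=0<l$.

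By (2.2), $y_n\nearrow y_{n+1}$ with weight $\varkappa(w_n,w_{n+1})$. Every other predecessor of $y_{n+1}$ lies in $\Gamma[w_m]$ and has fewer than $l$ letters $2$ to the left of $w_m$. Again by (2.2), the number of these letters cannot increase along a descending path inside $\Gamma[w_m]$. Once it is less than $l$, the path can leave $\Gamma[w_m]$ only from a vertex of rank less than $m+2l=|y_m|$. Hence there is exactly one path from $y_n$ to $y_{n'}$ for $n'\ge n\ge m$, and
$$
d(y_n,y_{n'})=\frac{e(w_{n'})}{e(w_n)},\qquad \psi(y_n)=\frac1{e(w_n)}.
$$
Definition (3.4) now reads
$$
\psi(v)=\lim_{n\to\infty}d(v,y_n)\,\psi(y_n), \tag{7.3}
$$
so $\psi$ is semifinite.

Since $\psi(y_m)=d(y_m,y_n)\psi(y_n)$ for all $n$, the restriction of $\psi$ to $\Gamma^{y_m}$ vanishes off the path $(y_n)$. A harmonic function supported on one path is indecomposable. By (7.3), $\psi$ is the extension (3.2) of this restriction, so $\psi$ is indecomposable by Theorem B.

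Suppose that $\psi_{l',w'}$ is proportional to $\psi$. It is positive at $y_m$, so $2^{l'}w'_n\ge y_m$ for large $n$. It is also positive at these vertices, so they lie on the path $(y_n)$. This forces $l'=l$ and $w'=w$. ∎

### Proof of Theorem 3.3

(a) Let $\varphi$ be indecomposable and semifinite, in any of the three cases. By (3.1) there is a vertex $v_0$ with $0<\varphi(v_0)<\infty$. Theorem B, followed by Theorem A for $\Gamma^{v_0}$, gives vertices $x_n\ge v_0$ with $|x_n|\to\infty$ and
$$
\frac{\varphi(v)}{\varphi(v_0)}=\lim_{n\to\infty}\frac{K_{x_n}(v)}{K_{x_n}(v_0)},\qquad v\ge v_0. \tag{7.4}
$$
Passing to a subsequence, we may assume that $K_{x_n}\to\varphi_\omega$. If $\varphi_\omega(v_0)>0$, then (7.4) and (3.2) give $\varphi\le\mathrm{const}\cdot\varphi_\omega$, and $\varphi$ is finite. So $\varphi_\omega(v_0)=0$. In particular $\omega\ne P$, and we write $\omega=(t,w)$.

Fix a large $k$. For $R>R_k$, the matrices $1-J/R$ on $V_k$ commute, are non-negative, and have the same zero entries as $UD$. They are irreducible with positive diagonal, so a product of $|\Gamma_k|$ of them is strictly positive. The matrix $\exp(-tJ)$ is also strictly positive for $t>0$. Since $\varphi_\omega(v_0)=0$, formulas (4.1) and (4.3) show that $w\in W_0$, and that $t=0$ if $R_\infty=\infty$.

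In Case I, both $\varphi_\omega$ and $K_{x_n}$, for large $n$, are obtained on level $k$ by applying exactly $tR_\infty$ of these matrices to $\varphi_w$. They therefore have the same zeros. This contradicts $K_{x_n}(v_0)>0$, so Case I is impossible.

In Cases II and III we have $x_n\to w$ and $\sigma_1(x_n)\to0$ by Corollary 5.2. Put $l=\ell(v_0)$. Then $l\ge1$ because $\varphi_w(v_0)=0$, and $\sigma_l(x_n)>0$ by (7.1). By (7.2) and (7.4), $\varphi$ is proportional to $\psi_{l,w}$ on $\Gamma^{v_0}$. By Theorem B it is so everywhere. Together with Proposition 7.2, this proves (a).

(b) Put $F=F(\varphi)$ and $\widehat\Omega_v=\{\psi\in\widehat\Omega:0<\psi(v)<\infty\}$. By part (a) and Theorems 3.2 and B, the map $\psi\mapsto\psi|_{\Gamma^v}/\psi(v)$ is a bijection of $\widehat\Omega_v$ onto the extreme normalized harmonic functions on $\Gamma^v$. It is a Borel map of standard Borel spaces, hence a Borel isomorphism. By Theorem A, for each $v\in F$ there is a unique measure $M_v$ on $\widehat\Omega_v$ which represents $\varphi$ on $\Gamma^v$.

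If $y\ge v$, uniqueness shows that $M_y$ is the restriction of $M_v$ to $\widehat\Omega_v\cap\widehat\Omega_y$. In particular, $M_y$ is carried by $\widehat\Omega_v$. Moreover, if $\psi\in\widehat\Omega_{v'}$ and $\psi(v)>0$, then (3.2) gives a vertex $y\ge v,v'$ with $\psi\in\widehat\Omega_y$.

These two facts show that the measures $M_v$ agree on overlaps, and so define a measure $M$ on $\bigcup_{v\in F}\widehat\Omega_v$. They also show that $M\{\psi:\psi(v)=\infty\}=0$ for $v\in F$. Thus (3.5) holds on $F$. For $u\notin F$, the integral is at least each of the sums in (3.1), so it is infinite, as required.

Finally, any measure satisfying (3.5) restricts to $M_v$ on $\widehat\Omega_v$ for every $v\in F$. This proves uniqueness. ∎

## §8. Contraction on a general differential poset

In this Section we prove Theorem 3.4. All weights equal $1$, and $K_x(v)=d(v,x)/d(x)$.

We first construct a $9$-differential poset $\Delta$. It contains the space-time graph of the trivalent tree, whose boundary was studied by Vershik and Malyutin [VM]. Local changes of the reflection rule appear in [L], and projective planes are used to build differential posets in [SZ].

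### Splitting a vertex

Suppose that $\Delta$ is built up to level $n$, and write $\bar u$ for the set of successors of $u$. To build the next level, we treat each $u\in\Delta_{n-1}$ in one of two ways.

- To *reflect* $u$, we create one vertex $2u$ which covers $\bar u$.
- To *split* $u$, we embed $\bar u$ in the projective plane over $\mathbb F_3$. For each line meeting $\bar u$, we create a vertex which covers the points of $\bar u$ on that line. We call this vertex a *line* of $u$.

The plane has $13$ points, with $4$ points on each line and $4$ lines through each point. If $x\in\Delta_n$ has $j$ split predecessors, we also give it $9-3j$ *pendant* successors, which cover only $x$. We start with nine pendant successors of $\varnothing$.

The procedure is possible as long as $j\le3$ for every vertex. Each vertex then has nine more successors than predecessors. Two distinct vertices acquire one common successor for each common predecessor. Hence $\Delta$ is $9$-differential.

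### The tree

Let $o$ be a vertex of the trivalent tree, with neighbours $v_1,v_2,v_3$. Let $B$ be the set of pairs $(n,v)$ such that some walk of length $n$ leads from $o$ to $v$. Its edges are $(n,v)\nearrow(n+1,v')$ for adjacent $v,v'$.

We realize $B$ as a lower set of $\Delta$, with $(0,o)=\varnothing$. We split every $u=(n,v)\in B$, placing its three successors in $B$ on the line at infinity. Its other successors, at most nine, go in the affine plane. The line at infinity is then the vertex $(n+2,v)$. A vertex $(n,v)$ with $v$ at distance $n$ from $o$ is chosen among the pendant successors of its unique predecessor.

Suppose that $u\in B$ has three predecessors. Then its nine successors outside $B$ form three *triples*. The triple belonging to a predecessor $z$ consists of the three affine lines of $z$ through $u$.

Let $\varepsilon_1,\varepsilon_2$ be a basis of $\mathbb R^2$, and let $\varepsilon_3=-\varepsilon_1-\varepsilon_2$. Put $b_i=(1,v_i)$ and
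$$
\xi(x)=\sum_{i=1}^3d(b_i,x)\,\varepsilon_i=\xi_1(x)\varepsilon_1+\xi_2(x)\varepsilon_2.
$$
For $|x|\ge2$, the vector $\xi(x)$ is the sum of $\xi$ over the predecessors of $x$. By (A.1),
$$
\sum_{y\in\bar x}\xi(y)=9|x|\,\xi(x),\qquad \sum_{y\in\bar x}d(y)=9(|x|+1)\,d(x). \tag{8.1}
$$

By symmetry, $\xi(n,o)=0$. Hence, for $v$ in the branch of $v_i$, the vector $\xi(n,v)$ is $\varepsilon_i$ times the number of walks of length $n-1$ from $v_i$ to $v$ which avoid $o$. In particular,
$$
\xi(2k+1,v_i)=\delta_k\varepsilon_i,\qquad \delta_k=\frac{2^k}{k+1}\binom{2k}k,\qquad \delta_{k+1}\le8\delta_k.
$$

Write $o_k=(2k+2,o)$. We impose two rules on the embeddings, which are otherwise arbitrary.

**Rule 1.** In the plane of $u=(2k+1,v_i)$, $k\ge1$, the three triples of $u$ lie on the three affine lines through $o_k$. For $k=0$, these lines contain $1$, $3$ and $3$ of the seven successors of $u$ outside $B$.

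These three lines have vectors $\lambda_k\varepsilon_i$, $\mu_k\varepsilon_i$, $\mu_k\varepsilon_i$, where $\lambda_0=1$, $\mu_0=3$, and
$$
\lambda_k=3\delta_k,\qquad \mu_k=(9k+3)\delta_k-\tfrac12\delta_{k+1}\qquad(k\ge1).
$$
Indeed, by (8.1) the sum of $\xi$ over the triple belonging to $(2k,v)$ is
$$
3\xi(u)+18k\,\xi(2k,v)-\xi(2k+2,v),
$$
and $\xi(2k,v)=\frac12\delta_k\varepsilon_i$ for each of the two neighbours $v\ne o$ of $v_i$. We call the first line *light* and the other two *heavy*. Together they form the $i$th triple of $o_k$.

**Rule 2.** In the plane of $o_k$, the $i$th triple lies on the vertical line $\{i\}\times\mathbb F_3$, with its light member at $(i,i^2)$. The vertex $(2k+3,v_i)$ is the point at infinity of slope $-i$.

**Lemma 8.1.** *The vector of every line of a vertex of $B$ lies in $\mathbb R\varepsilon_1\cup\mathbb R\varepsilon_2\cup\mathbb R\varepsilon_3$. If $v$ is in the branch of $v_i$, the vectors of all successors of $(n,v)$ lie in $\mathbb R\varepsilon_i$.*

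*Proof.* Consider the plane of $o_k$, and let $\{i,j,j'\}=\{1,2,3\}$. The light points of the triples $j$ and $j'$ span a line of slope $j+j'=-i$. So each line of slope $-i$ meets these two triples either in two light points or in two heavy points. Since $\varepsilon_j+\varepsilon_{j'}=-\varepsilon_i$, its vector lies in $\mathbb R\varepsilon_i$.

The vertical lines and the line at infinity clearly satisfy the first assertion. A line of $\varnothing$ has vector $\varepsilon_i$ if it contains $b_i$ and no other $b_j$, and vector $0$ otherwise.

The second assertion now follows by induction on $n$, since a successor of $(n,v)$ is either pendant or a line of one of its predecessors. It implies the first assertion for the remaining vertices of $B$. ∎

### A direction which is not inherited

Call a vertex *marked* if $\xi_2>0$ and $|\xi_1/\xi_2-4|<\frac12$. The vertices in Lemma 8.1 are not marked. For each sufficiently large even $k$ we split five more vertices, so as to create exactly one marked vertex. All remaining vertices are reflected.

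Put $n=2k+3$, $\mu=\mu_k$ and $\nu=\mu_k-\lambda_k-\delta_{k+1}$. Then $\nu\sim\mu\sim9k\delta_k$. All limits below are taken as $k\to\infty$, and "ratio" means $\xi_1/\xi_2$.

Let $a$ be the point $(1,0)$ in the plane of $o_k$. It is heavy and has rank $n$, and $\xi(a)=\mu\varepsilon_1$. Its thirteen successors are as follows.

- There are four lines $y_0,y_1,y_2,y_3$ through $a$, of slopes $0,1,2,\infty$. Their vectors are, respectively,
$$
\nu(\varepsilon_1+\varepsilon_2),\qquad -\nu\varepsilon_2,\qquad \delta_{k+1}\varepsilon_1,\qquad (2\mu+\lambda_k)\varepsilon_1.
$$
- There are three reflections $z_1,z_2,z_3$ of the predecessors of $a$ other than $o_k$. Their vectors lie in $\mathbb R\varepsilon_1$ and add up to $9(n-1)\mu\varepsilon_1$.
- There are six pendant successors $g_1,\dots,g_6$, each with vector $\mu\varepsilon_1$.

**Step 1.** Split $a$ so that the lines through $y_0$ are
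$$
x_k=\{y_0,g_1,g_2,g_3\},\quad \{y_0,z_1,z_2,z_3\},\quad \{y_0,y_2,g_4,g_5\},\quad \{y_0,y_1,y_3,g_6\}.
$$
The ratios of the first three tend to $4$, $\infty$ and $3$. The fourth has $\xi_2=0$, and every line missing $y_0$ has $\xi_2\le0$. So $x_k$ is the only marked line of $a$.

**Step 2.** For $j=1,2,3$, the successors of $g_j$ are the four lines of $a$ through $g_j$ and six pendant vertices. Split $g_j$ so that the first four are collinear, forming a line $q_j$. Put two pendant vertices on each of the other three lines through $x_k$. By (8.1),
$$
\xi(q_j)=3\xi(g_j)+9n\,\xi(a)=(9n+3)\mu\varepsilon_1.
$$
The other three lines through $x_k$ have the vector
$$
\nu(\varepsilon_1+\varepsilon_2)+5\mu\varepsilon_1, \tag{8.2}
$$
whose ratio tends to $6$. Lines missing $x_k$ have $\xi_2\le0$. So no line of $g_j$ is marked.

**Step 3.** The vertex $x_k$ has three split predecessors, so it has no pendant successor. Its successors are $2y_0$, $q_1,q_2,q_3$, and nine vertices with vector (8.2). Here
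$$
\xi(2y_0)=9(n+1)\nu(\varepsilon_1+\varepsilon_2).
$$
Split $x_k$ so that the four points $2y_0,q_1,q_2,q_3$ do not all lie on one line.

- A line through $2y_0$ and exactly $j\le2$ of the $q$'s has ratio tending to $j+1\le3$.
- A line through some $q$ but not through $2y_0$ has $\xi_2=0$ or ratio tending to $\infty$.
- Any other line has ratio tending to $6$.

So no line of $x_k$ is marked.

We check that no vertex has more than three split predecessors. A vertex of $B$ has at most three predecessors. Any other vertex has at most one predecessor in $B$. The additional split vertices have ranks $n$, $n+1$, $n+2$, and these ranges are disjoint for different even $k$. The only vertex covering two of them is $x_k$, whose fourth predecessor $y_0$ is not split. Thus $\Delta$ is well defined.

**Proposition 8.2.** *The marked vertices of $\Delta$ are exactly the $x_k$. Moreover,*
$$
c=\liminf_{k\to\infty}\frac{\xi_2(x_k)}{d(x_k)}>0.
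$$

*Proof.* We have seen that the $x_k$ are the only marked lines. No vertex of rank at most $1$ is marked. For $|v|\ge1$, the vector of a pendant successor of $v$, or of $2v$, is a positive multiple of $\xi(v)$. Since $x_k$ has no pendant successor and is not reflected, the first assertion follows by induction on the rank.

The number $d(o_k)$ counts the closed walks of length $2k+2$ in the tree. By the Kesten-McKay formula [Mc],
$$
d(o_k)=\int_{-\sqrt8}^{\sqrt8}s^{2k+2}\,\frac{3\sqrt{8-s^2}}{2\pi(9-s^2)}\,ds
\le6\int_{-\sqrt8}^{\sqrt8}s^{2k+2}\,\frac{\sqrt{8-s^2}}{4\pi}\,ds=6\delta_{k+1}\le48\delta_k.
$$
By (8.1), both $d(a)$ and $d(y_0)$ are at most $9n\,d(o_k)$. Hence $d(x_k)=d(y_0)+3d(a)=O(k\delta_k)$, while $\xi_2(x_k)=\nu\sim9k\delta_k$. ∎

*Proof of Theorem 3.4.* Take the $r$-differential poset $\Delta\times\mathbb{YF}^{\,r-9}$. For a function $\varphi$ on it, let $\xi(\varphi)=\sum_i\varphi(b_i)\varepsilon_i$, and let $\vartheta(\varphi)$ be the sum of $\varphi$ over the nine atoms of $\Delta$. Counting shuffles of paths gives
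$$
\vartheta(K_{(x,y)})=\frac{|x|}{|x|+|y|},\qquad \xi(K_{(x,y)})=\vartheta(K_{(x,y)})\,\frac{\xi(x)}{d(x)}.
$$

Let $\varphi$ be a limit of $K_{(x_k,\varnothing)}$ along a subsequence which realizes the lower limit $c$. Then $\vartheta(\varphi)=1$ and $\xi(\varphi)=c(4\varepsilon_1+\varepsilon_2)$. For $0<\beta<1$, formula (A.2) gives
$$
\xi(C_\beta\varphi)=\beta c\,(4\varepsilon_1+\varepsilon_2),\qquad
\vartheta(C_\beta\varphi)=\beta+\frac{9(1-\beta)}r>\beta.
$$

Suppose that $C_\beta\varphi$ is a limit of kernels at vertices $(x^{(j)},y^{(j)})$ of rank tending to infinity. Then $|x^{(j)}|\to\infty$, and
$$
\frac{\xi(x^{(j)})}{d(x^{(j)})}\to c'(4\varepsilon_1+\varepsilon_2),\qquad 0<c'<c.
$$
So $x^{(j)}$ is marked for large $j$, and is therefore one of the $x_k$. This contradicts the definition of $c$. ∎

## §9. Concluding remarks

By (7.3), each function $\psi_{l,w}$ is carried by one class of eventually coinciding paths. In the usual correspondence with traces of $AF$-algebras [KV], it is a multiple of the operator trace of an irreducible representation. Thus every infinite character of the Okada algebra is of type $\mathrm I_\infty$, and none is of type $\mathrm{II}_\infty$.

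Theorems 3.1–3.3 cover all graphs of Young-Fibonacci type. Theorem 3.4 is less complete. A vertex of the tree has three predecessors, and splitting each of them uses three of its $r$ pendant successors. This is the source of the bound $r\ge9$. We do not know whether contraction preserves the Martin boundary of every $r$-differential poset for $r\le8$. In particular, the case $r=1$, on which [GK] concentrates, remains open.

## Appendix

We collect here the facts on differential posets used in Sections 3 and 8.

### A.1. A commutation identity

An *$r$-differential poset* is a branching diagram with unit weights satisfying $DU-UD=r$. The parameters add under direct products [St1]. If $f\in V_j$ and $Df=0$, then induction on $i$ gives
$$
DU^{i+1}f=r(i+1)\,U^if. \tag{A.1}
$$
The first identity in (8.1) is the case $f=b_1-b_3$ and $f=b_2-b_3$. The second is the case $f=\varnothing$.

### A.2. Contraction

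On an $r$-differential poset put $J=rn-UD$ on $V_n$. This operator commutes with $D$ and has non-positive off-diagonal entries. So $C_\beta=\beta^{J/r}$, $0<\beta\le1$, preserves the normalized non-negative harmonic functions.

For $r=1$, the contraction is defined in [GK, §4] as the harmonic function whose $n$th level is
$$
\sum_{k=0}^n\frac{\beta^k(1-\beta)^{n-k}}{(n-k)!}\,U^{n-k}\varphi_k.
$$
Both definitions multiply the projection of $\varphi_n$ onto $\ker D$ by $\beta^n$. These projections determine a harmonic function, by induction on $n$, so the definitions agree.

On $V_1$ all entries of $UD$ equal $1$. Hence, if $\varphi(\varnothing)=1$,
$$
(C_\beta\varphi)(b)=\beta\,\varphi(b)+\frac{1-\beta}r,\qquad |b|=1. \tag{A.2}
$$
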